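\documentclass[prd,amsmath,amssymb,onecolumn,nofootinbib,10pt]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Geq}{G_{\rm eq}}
\newcommand{\GRN}{G_{\rm RN}}
\newcommand{\MRN}{\mathcal{M}_{\rm RN}}

\begin{document}

\title{Critical pressure and scalarization temperature of topological AdS black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the scalarization of spherical, planar and hyperbolic AdS black holes by a charged scalar with quartic coupling $\lambda$ and back-reaction $b$, at fixed charge. It has been conjectured that any nonzero pressure converts the zeroth-order transitions of this model into first-order ones, and that spherical black holes at low pressure scalarize at a very high temperature. We construct the exact free energy landscape and decide both conjectures. The landscape is bounded below for $P>P_*=-\lambda/(8\pi b^2)$, where the equilibrium free energy is continuous, and unbounded for $P<P_*$, where no stable phase exists. For spherical and planar horizons, the scalarization temperature obeys an explicit bound that is independent of $\lambda$ and vanishes as $\sqrt P$. Only for hyperbolic horizons does it diverge, as $(P-P_*)^{-1/6}$, with a coefficient that we find in closed form. For spherical horizons with $\lambda=0$, moderate charge and low pressure, there is a single transition, from a boson star to the Reissner--Nordstr\"om--AdS black hole, and no scalarized black hole is ever the equilibrium state.
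\end{abstract}

\maketitle

\section{Introduction}

Spontaneous scalarization allows a compact object to evade the no-hair theorems through an instability of its hairless state. It was discovered for neutron stars \cite{Damour} and also affects charged black holes \cite{Herdeiro}. In AdS spacetime a minimally coupled charged scalar is enough to produce it, and the hairy solutions describe holographic superconductors \cite{HHH}. Treating the cosmological constant as a pressure $P$ \cite{KM} adds a second axis to the phase diagram.

Scalarized branches often end at a finite temperature, so that the free energy appears to jump \cite{Guo}. Such a zeroth-order transition signals either a runaway instability or a missing phase \cite{Zhao22,Zhao26}. Zhao, Nie, Wei, Zhang and Zhang \cite{Source} examined this problem numerically for three horizon topologies, building on Ref.~\cite{Zhao25}. From a landscape inferred from the on-shell free energies, they made two conjectures about condensates too large for their numerics. The first is that, at any nonzero pressure and back-reaction, a stable branch exists and replaces the zeroth-order transition by a first-order one. The second is that for spherical horizons at low pressure this branch consists of scalarized black holes that dominate up to a very high temperature.

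Existing analytic results do not decide these conjectures. For neutral scalars, a superpotential guarantees positive energy \cite{Boucher,Townsend}, and couplings that violate energy bounds have been located numerically or through sufficient conditions \cite{Hertog,Folkestad}. Hao and Yu \cite{HaoYu} recently proved that, given positive energy, neutral hair never changes the equilibrium free energy in spherical symmetry. Charged hair does change it. Charged hairy solutions have been constructed near their onset \cite{Zheng}, numerically \cite{BKS,LLP}, and perturbatively at small mass and charge, where the hairy black holes shrink to a boson star and are thermodynamically subdominant \cite{Basu,DM}. These methods leave open the existence of another branch with a very large condensate.

In this paper we control condensates of every size by working with the exact landscape. We find a critical pressure $P_*$, in closed form, above which the zeroth-order transition is removed and below which the first conjecture fails. We disprove the second conjecture, and show that a first-order transition at arbitrarily high temperature occurs instead for hyperbolic horizons. We also identify the phase that is missing from the spherical diagram at low pressure. As in Ref.~\cite{Source}, all fields share the symmetry of the horizon. No numerical solution is used.

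Section~\ref{sec2} sets up the model and its landscape. Section~\ref{sec3} derives the phase structure for the three topologies, Sec.~\ref{sec4} treats spherical horizons at low pressure, and Sec.~\ref{sec5} concludes. The field equations and the longer estimates are in the appendices.

\section{Model}\label{sec2}

We take the action and ansatz of Ref.~\cite{Source},
\begin{align}
&I=\int d^4x\sqrt{-g}\left[\frac{R+6/L^2}{2\kappa_g^2}
-\frac1{q^2}\left(\frac14F_{\mu\nu}F^{\mu\nu}+|D\psi|^2-\frac{2}{L^2}|\psi|^2+\lambda|\psi|^4\right)\right],\\
&ds^2=-N\sigma^2dt^2+\frac{dr^2}{N}+r^2d\Sigma_k^2,\qquad
N=\frac{r^2}{L^2}+k-\frac{2M(r)}{r},\qquad \psi=\psi(r),\qquad A_\mu dx^\mu=\phi(r)dt .
\end{align}
Here $D_\mu=\nabla_\mu-iA_\mu$, $k=1,0,-1$, $P=3/(8\pi L^2)$ and $b=\kappa_g/q$. At infinity $\sigma\to1$, $\phi=\mu-\rho/r+\cdots$, and the $1/r$ term of $\psi$ vanishes. The charge $\rho>0$ is fixed.

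We measure $r$, $M$ and the free energy in units of $L$, and define
\begin{equation}
\beta=\frac bL,\quad \gamma=-\frac{\lambda}{\beta^2},\quad e=\beta\rho,\quad \tau=\frac{4\pi TL}{3},\qquad
\chi=b\psi,\quad a=b\phi,\quad E=\frac{r^2a'}{\sigma},\quad w=r\sigma N .
\end{equation}
Pressure and back-reaction then enter only through $\beta^2=8\pi b^2P/3$, which reflects a scaling symmetry noted in Ref.~\cite{Zhao25}. After Gauss's law is used, the two Einstein equations read
\begin{align}
\sigma'&=\sigma h,& h&=r\chi'^2+h_E,& h_E&=\frac{\beta^2E'^2}{4r^3\chi^2},\label{con1}\\
w'&=\sigma S,& S&=k+r^2U-\frac{E^2}{2r^2},& U&=3+2\chi^2+\gamma\chi^4 .\label{con2}
\end{align}
The matter equations are given in Appendix~\ref{appA}.

For arbitrary profiles $\chi$ and $E$, Eqs.~(\ref{con1}) and (\ref{con2}) express the Hamiltonian constraint on a slice with zero extrinsic curvature. The function $\sigma$ is its integrating factor \cite{HHM}, and $h_E$ is the kinetic term of the scalar carrying the charge density. We can therefore define the landscape by the reduced action method \cite{BBWY}.

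A \emph{configuration} consists of a radius $r_h>0$ and locally absolutely continuous functions $\chi,E$ on $r>r_h$. We require that $E$ be bounded, $E(\infty)=e$, $\chi(\infty)=0$, and $\int_r^\infty s^3h\,ds<\infty$ for every $r>r_h$, with $h_E=0$ wherever $E'=0$. We solve the constraints with $\sigma(\infty)=1$ and $w(r_h)=0$, and set
\begin{equation}
\M=2M(\infty)=\lim_{r\to\infty}\left(r^3+kr-\frac w\sigma\right),\qquad G=2\M-3\tau r_h^2 .\label{G}
\end{equation}
These quantities are finite. Indeed, the Cauchy--Schwarz inequality gives
\begin{equation}
3r^3\chi(r)^2\le\int_r^\infty s^3h\,ds,\qquad
|\chi(r)-\chi(R)|^2\le\ln\frac Rr\,\ln\frac1{\sigma(r)}\quad(r<R),\label{CS}
\end{equation}
so $\sigma S$ is bounded near $r_h$, and Hardy's inequality gives $\int^\infty r^2\chi^2dr<\infty$. On static black holes, $G$ equals the free energy $G_k$ of Ref.~\cite{Source} (Appendix~\ref{appA}).

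The equilibrium free energy $\Geq(\tau)$ is the infimum of $G$ over all configurations. The Reissner--Nordstr\"om--AdS (RN) configurations $\chi=0$, $E=e$ give
\begin{equation}
\MRN(r_h)=r_h^3+kr_h+\frac{e^2}{2r_h},\qquad \GRN(\tau)=\min_{r_h}\left[2\MRN(r_h)-3\tau r_h^2\right].
\end{equation}
The scalarization temperature $T_s$ is the supremum of the temperatures at which $\Geq<\GRN$.

Since $G$ is linear in $\tau$, the function $\Geq$ is concave and nonincreasing, and the radius of a minimizer is nondecreasing in $\tau$. Moving the horizon out to a radius $r$, with the outer profiles fixed, changes $G$ by
\begin{equation}
2w(r)-3\tau(r^2-r_h^2).\label{move}
\end{equation}
Moving it to the last zero of $w$ cannot raise $G$. The infimum is thus unchanged if we demand $N>0$ outside the horizon.

It is convenient to put $\sigma=0$ for $r<r_h$, so that $d\sigma$ is a probability measure. Let $w_0$ and $H$ be the values of $w$ and $\M$ for the same profiles at $k=0$. Then
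\begin{equation}
w=w_0+k\int_0^r\sigma\,ds,\qquad \M=H+kx_h,\qquad x_h=\int_0^\infty(1-\sigma)\,dr=\int r\,d\sigma\ge r_h .\label{split}
\end{equation}
We now complete a square, as in the superpotential method \cite{Boucher,Townsend,HaoYu}. For constants $\Delta$ and $c$, put $W=1+\Delta\chi^2/2$ and $f=r^3-c$. Direct differentiation gives
\begin{align}
\frac{(\sigma fW^2-w_0)'}{\sigma}={}&\frac fr\left(\Delta\chi+rW\chi'\right)^2+\frac cr\Delta^2\chi^2+\frac{E^2}{2r^2}+fW^2h_E\nonumber\\
&+r^2\left[(\Delta-1)(2-\Delta)\chi^2+\left(\tfrac34\Delta^2-\gamma\right)\chi^4\right],\label{id}
\end{align}
and $\sigma fW^2-w_0\to H-c$ at infinity.

\section{Phase structure}\label{sec3}

\subsection{The critical pressure}

Define
\begin{equation}
P_*=-\frac{\lambda}{8\pi b^2},\qquad \epsilon=3-\gamma=3\left(1-\frac{P_*}{P}\right).
\end{equation}
For $\lambda\ge0$, every positive pressure lies above $P_*$.

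\medskip
\noindent\textbf{Result 1.} \emph{At every temperature and charge, the landscape is bounded below if and only if $P\ge P_*$ for $k=0,1$, and if and only if $P>P_*$ for $k=-1$. For $P>P_*$ and $T>0$, $\Geq$ is continuous in $T$. It is attained by a regular static black hole with $\chi\equiv0$ or $\chi>0$, except possibly when $k=1$ and $\Geq(\tau)=\Geq(0)$.}
\medskip

Suppose first that $\epsilon\ge0$. With $\Delta=2$ and $c=r_h^3$, every term in Eq.~(\ref{id}) is nonnegative. Hence $w_0\le\sigma(r^3-r_h^3)W^2$, and
\begin{equation}
H\ge r_h^3 .\label{b1}
\end{equation}
Next take $\Delta=2$ and $c=0$, integrate from any $R>r_h$, and use this bound on $w_0(R)$. With $W=1+\chi^2$ and $\xi=2\chi+rW\chi'$, we find
\begin{equation}
H\ge\sigma(R)W(R)^2r_h^3+\int_R^\infty\sigma\left(r^2\xi^2+\epsilon r^2\chi^4+r^3h_E\right)dr .\label{b2}
\end{equation}
If $\epsilon>0$, take $c=0$ and $\Delta=2-\bar\epsilon/3$, where $\bar\epsilon=\min(\epsilon,1)$. Then $3\Delta^2/4\ge\gamma$, and $\eta=(\Delta-1)(2-\Delta)\ge\bar\epsilon/6$. Since $(\Delta\chi+y)^2+\eta\chi^2\ge\eta y^2/(\Delta^2+\eta)\ge\eta y^2/4$, Eq.~(\ref{id}) and Jensen's inequality yield
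\begin{equation}
H\ge\frac{\bar\epsilon}{24}\int r^3d\sigma\ge\frac{\bar\epsilon}{24}\,x_h^3 .\label{b3}
\end{equation}
For $k\ge0$ and $\epsilon\ge0$, Eq.~(\ref{b1}) gives $G\ge2r_h^3-3\tau r_h^2\ge-\tau^3$. For any $k$ and $\epsilon>0$,
\begin{equation}
G\ge2H-2(24H/\bar\epsilon)^{1/3}-3\tau H^{2/3},\label{coer}
\end{equation}
which is also bounded below. A finite concave function is continuous, so $\Geq$ has no jump at $T>0$. The minimizing black hole is constructed in Appendix~\ref{appB}.

For the converse we use the solutions of $\xi=0$ with $E=e$. They are labeled by a scale $v>0$,
\begin{equation}
r=v\,\chi^{-1/2}\exp(-\chi^2/4),\qquad \sigma=\frac1{1+\chi^2}.\label{flow}
\end{equation}
With $y=\chi^2$ we have $-dr/r=(1+y)\,dy/(4y)$. It follows that $\int_0^\infty\sigma r^2\chi^4dr=c_1v^3$ and $\int_0^\infty(1-\sigma)\,dr=c_2v$, where
\begin{equation}
c_1=\frac14\left(\frac43\right)^{5/4}\Gamma(5/4),\qquad c_2=\frac{\Gamma(3/4)}{\sqrt2}.
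\end{equation}
Place the horizon at $r_h=1$. The horizon term in Eq.~(\ref{id}), with $\Delta=2$ and $c=0$, is $W(1)=O(\ln v)$. Therefore
\begin{equation}
G=2\epsilon c_1v^3+2kc_2v-3\tau+O(\ln v)\qquad(v\to\infty).\label{trial}
\end{equation}
This tends to $-\infty$ if $\epsilon<0$, and also if $\epsilon=0$ and $k=-1$, which completes the proof.

Equation~(\ref{trial}) shows why the first conjecture fails. Gravity and the quartic attraction contribute at the same order $v^3$, so the back-reaction does not act as a higher-order term at large condensate. For the values $b=0.4$ and $\lambda=-0.35$ (planar) or $\lambda=-0.2$ (hyperbolic) used in Ref.~\cite{Source}, we obtain $P_*\approx0.087$ and $P_*\approx0.050$. The example $L=1$, $b=0.2$, $\lambda=-0.2$, for which Ref.~\cite{Zhao25} expected a stable branch, has $\epsilon=-2$ and no equilibrium state.

\subsection{Spherical and planar topologies}

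\noindent\textbf{Result 2.} \emph{Let $k=0,1$, let $\lambda$ and $P$ be arbitrary, and suppose that}
\begin{equation}
T\ge T_0\equiv\frac2L\sqrt{k+\rho+b\rho/L}.\label{T0}
\end{equation}
\emph{Then every nodeless scalarized black hole of temperature $T$ has $G>\GRN$. If $P\ge P_*$, no configuration of any kind has $G<\GRN$, so $T_s\le T_0$.}
\medskip

The main input is the following mass comparison, proved in Appendix~\ref{appC}. Put $\delta=(|k|+\rho+e)/r_h^2$. A static black hole with $\gamma\ge0$ and $\chi>0$ satisfies
\begin{equation}
\M>\MRN(r_h)\quad\text{if}\quad
\begin{cases}
\delta\le1/50,&k=0,1,\\
\delta\le1/2000\ \text{ and }\ x_h\le r_h^3/200,&k=-1.
\end{cases}\label{large}
\end{equation}

Suppose that such a black hole has $k\ge0$, $T\ge T_0$ and $G\le\GRN$. The Smarr relation (\ref{smarr}) implies $G\ge-\tau r_h^2$. The trial radius $\tau$ gives $\GRN\le-\tau(\tau^2-2k-e^2/\tau^2)$. Since $\tau^2\ge70(k+\rho+e)$, we obtain $\GRN<0$ and $r_h^2\ge50(k+\rho+e)$. Equation~(\ref{large}) then gives $G>\GRN$, a contradiction.

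For $0\le\gamma<3$ we have $\Geq(\tau)<0\le\Geq(0)$, so Result 1 provides a minimizer. By the preceding paragraph it is RN, and hence $G\ge\GRN$ for every configuration. At fixed profiles, $G$ is linear in $\gamma$ with slope $-2\int\sigma r^2\chi^4dr$. The inequality therefore extends to $\gamma=3$. It also extends to $\gamma<0$, where it is strict unless $\chi\equiv0$. This proves Result 2.

Because $T_0=O(\sqrt P)$ as $P\to0$, the scalarized region of the spherical phase diagram shrinks to zero temperature at low pressure. This disproves the second conjecture.

\subsection{Hyperbolic topology}

For $k=-1$ the curvature term in Eq.~(\ref{trial}) favors a large condensate, much as in the Seiberg--Witten instability \cite{SW}. Its competition with the cubic term determines the transition near $P_*$.

\medskip
\noindent\textbf{Result 3.} \emph{Let $k=-1$, and fix $\lambda<0$, $b$ and $\rho$. For $P$ slightly above $P_*$, the equilibrium is a scalarized black hole for $0<T<T_s$ and RN for $T>T_s$. The transition at $T_s$ is first order, and as $P\to P_*$,}
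\begin{equation}
T_sL=\frac{3\kappa^{1/3}}{4\pi}\,\epsilon^{-1/6}\,[1+o(1)],\qquad \kappa=\frac{4c_2^{3/2}}{3\sqrt{3c_1}} .\label{law}
\end{equation}
\emph{Thus $T_sL\simeq0.205\,(1-P_*/P)^{-1/6}$, independently of the charge. The ratio of the entropy just below $T_s$ to the entropy just above it tends to zero.}
\medskip

Put $\ell=\epsilon^{-1/2}$ and $\tau=t\ell^{1/3}$. Minimizing Eq.~(\ref{trial}) over $v$, and comparing also with RN, we have
\begin{equation}
\Geq\le-\ell\max(\kappa,t^3)\,[1+o(1)].\label{upper}
\end{equation}
Consider any sequence of equilibrium black holes with $\ell\to\infty$, and pass to subsequences as needed. Equation~(\ref{coer}) gives $H=O(\ell+\tau^3)$.

If $t\to\infty$, Eq.~(\ref{b3}) gives $x_h=O(\tau\ell^{2/3})=o(\tau^3)$, and Eq.~(\ref{upper}) then forces $r_h\ge\tau/2$. By Eq.~(\ref{large}), the equilibrium is eventually RN.

Otherwise $t\to t_\infty<\infty$, $H=O(\ell)$, and $r_h/\ell^{1/3}$ has a finite limit $\varrho$. In the variable $s=r/\ell$ the horizon tends to $s=0$, and Eqs.~(\ref{b2}) and (\ref{b3}) give
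\begin{equation}
1-\sigma\le\frac{C}{s^3},\qquad \int\sigma s^2\xi^2\,ds+\int\sigma s^3h_E\,dr=O(\ell^{-2}).\label{resc}
\end{equation}
Since $|r\chi'|\le1+|\xi|$, we have $d\sigma\le2(1+\sigma\xi^2)\,ds/s+\sigma h_E\,dr$ outside the horizon. The monotone functions $\sigma$ therefore converge to a function $\sigma_\infty$ that is continuous on $s>0$.

On compact subsets of the half-line where $\sigma_\infty>0$, the profiles $\chi(s)$ are bounded in the Sobolev space $H^1$, so they converge uniformly. Because $\xi\to0$ in $L^2$, their derivatives converge strongly in $L^2$. The limit solves $\xi=0$. It is either the profile (\ref{flow}), with $s$ in place of $r$, or zero, which we label $v=0$. Equation~(\ref{resc}) gives $\sigma_\infty=1/W$ on this half-line, and by continuity the half-line is all of $s>0$.

Dominated convergence now gives $x_h/\ell\to c_2v$. For every $s_0>0$, Eq.~(\ref{b2}) gives
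\begin{equation}
\liminf\frac H\ell\ge W(s_0)\varrho^3+\int_{s_0}^\infty\sigma_\infty s^2\chi^4\,ds .
\end{equation}
There are two possibilities.

(i) If $v>0$, the black hole is scalarized. Since $W(s_0)\to\infty$ as $s_0\to0$, we must have $\varrho=0$. Then $\liminf G/\ell\ge2c_1v^3-2c_2v\ge-\kappa$, and Eq.~(\ref{upper}) requires $t_\infty^3\le\kappa$.

(ii) If $v=0$, then $\liminf G/\ell\ge2\varrho^3-3t_\infty\varrho^2\ge-t_\infty^3$. Equation~(\ref{upper}) requires $t_\infty^3\ge\kappa$ and $\varrho=t_\infty$. Now $x_h=o(r_h^3)$, so the black hole is eventually RN by Eq.~(\ref{large}).

For small $\epsilon$, every equilibrium is thus of one of two types. It is either scalarized, with $r_h=o(\ell^{1/3})$ and $t^3\le\kappa+o(1)$, or RN, with $r_h\ge\tau/2$ and $t^3\ge\kappa-o(1)$. Since $r_h$ is nondecreasing in $\tau$, a single temperature separates the two types, and the entropy jumps there. This proves Result 3.

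\section{Scalarization in spherical topology}\label{sec4}

We now take $k=1$ and $\lambda=0$, the case emphasized in Ref.~\cite{Source}. Result 1 excludes a zeroth-order transition, while Result 2 excludes the proposed high-temperature phase. The following statement identifies the missing phase. It includes the value $\rho=1$ of Ref.~\cite{Source}.

\medskip
\noindent\textbf{Result 4.} \emph{Fix $b$ and $0<\rho<2$. At sufficiently low pressure there is exactly one phase transition. It is first order and occurs at}
\begin{equation}
T_s=\sqrt{\frac{8P}{3\pi}}\,\left[1+O(b^2P)\right].\label{HP}
\end{equation}
\emph{The equilibrium is a regular horizonless boson star below $T_s$ and the large RN black hole above $T_s$. No scalarized black hole is the equilibrium state at any temperature.}
\medskip

We first exclude hair at radii of order one. We claim that any configuration with $0\le E\le e$ and $\chi\not\equiv0$ obeys
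\begin{equation}
\M>\MRN(r_h)\qquad\text{if}\quad \max(\rho,e^2)\le2r_h^2 .\label{medium}
\end{equation}
Take $\Delta=3/2$ and $c=r_h^3$ in Eq.~(\ref{id}), and define
\begin{equation}
z=\frac{r_h}{r},\qquad a_0=\frac{e(1-z)}{r_h},\qquad V=fW^2+r-r_h+a_0\left(\frac e2-E\right).
\end{equation}
The hypotheses imply $V\ge fW^2$. In $(\sigma V-w)'$, the electric terms without $E'$ or $h$ combine into $\sigma(e-E)^2/(2r^2)$. Dropping nonnegative terms and minimizing over $E'$, we find
\begin{align}
\frac{(\sigma V-w)'}{\sigma}&\ge\frac{r^2\chi^2}{4}(1+9z^3)+fh_E-a_0E'\nonumber\\
&\ge\chi^2\left[\frac{r^2}{4}(1+9z^3)-\frac{\rho^2(1-z)^2}{r_h^2(1-z^3)}\right]
\ge\frac{r^2\chi^2}{4}\left(1+25z^3-16z^2\right).
\end{align}
The last factor is positive, since $1+25z^3\ge3(25/2)^{2/3}z^2>16z^2$. The function $\sigma V-w$ runs from $0$ at the horizon to $\M-\MRN$ at infinity, which proves Eq.~(\ref{medium}).

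Next we locate the possible minima for small $\beta$. Choose $\chi=\beta/(1+r^2)$, let $E/e$ be a fixed smooth step between $r=1$ and $r=2$, and send $r_h\to0$. This shows that $G_0\equiv\Geq(0)$ satisfies $0\le G_0\le C_0\beta^2$ for some constant $C_0$. On the other hand, Eqs.~(\ref{split}) and (\ref{b1}) give
\begin{equation}
G\ge2r_h(1-r_h)^2+(4-3\tau)r_h^2 .\label{two}
\end{equation}
For $\tau\le4/3+e^2$, a configuration with $G\le2C_0\beta^2$ must therefore belong to one of two classes,
\begin{equation}
\text{large: } r_h=1+O(\beta),\qquad\qquad \text{small: } r_h=O(\beta^2),\quad \M=O(\beta^2).\label{classes}
\end{equation}
RN cannot be in the small class, because $\MRN\ge\sqrt2\,e$.

Define $\tau_s$ by $\GRN(\tau_s)=G_0$. The trial radius $r_h=1$ gives $\tau_s\le(4+e^2)/3$. Applied to the large RN black hole, Eq.~(\ref{two}) then gives $\tau_s=4/3+O(\beta^2)$. This is Eq.~(\ref{HP}), whose leading term is the Hawking--Page temperature \cite{HPage}.

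For $1\le\tau\le4/3+e^2$, minimize $G$ subject to $r_h\ge r_0$, with $r_0$ small. By Appendix~\ref{appB} the minimizer is a static black hole, and it has $w'(r_h)=3\tau r_h$ unless $r_h=r_0$. If it is large, it is RN by Eq.~(\ref{medium}). If it is small, Appendix~\ref{appD} shows that $w'(r_h)\ge1/6$, which forces $r_h=r_0$. In particular, an unconstrained minimizer in this range of $\tau$ must be RN.

For $\tau>\tau_s$ we have $\Geq<G_0$, so an unconstrained minimizer exists. It is the large RN black hole up to $\tau=4/3+e^2$. At higher $\tau$ its radius can only increase, so Eq.~(\ref{medium}) continues to apply.

For $1\le\tau<\tau_s$ we have $\GRN>G_0\ge\Geq$. The constrained minimizers are then small when $r_0$ is small enough, and they obey $G\ge G_0-3\tau r_0^2$. Hence $\Geq=G_0$, and by monotonicity this holds for all $\tau\le\tau_s$. No black hole attains this value below $\tau_s$, since its $G$ would fall under $G_0$ at a slightly higher $\tau$. Appendix~\ref{appD} shows that, as $r_0\to0$, a sequence of constrained minimizers converges to a regular boson star with free energy $2\M=G_0$. This proves Result 4.

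The constrained minimizers are themselves scalarized black holes, with Hawking temperatures of at least $1/(24\pi r_0L)$. Hair therefore does exist at arbitrarily high temperature. However, the free energy of these solutions tends to that of the star, while $\GRN\to-\infty$. This agrees with the perturbative picture of Refs.~\cite{Basu,DM}, and Result 4 shows that no branch with a large condensate alters it.

\section{Conclusions}\label{sec5}

We have determined when pressure removes the zeroth-order transition of scalarized topological AdS black holes. The threshold is $P_*=-\lambda/(8\pi b^2)$ for all three topologies. Above it the equilibrium free energy is continuous. Below it the landscape has no minimum, and every static solution is at best metastable.

The topology decides how high the scalarized phase can extend. For spherical and planar horizons it ends below the temperature (\ref{T0}), whatever the coupling. For hyperbolic horizons the transition temperature diverges according to Eq.~(\ref{law}). In the spherical model without self-interaction, the stable phase sought in Ref.~\cite{Source} at low pressure is a boson star.

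These results concern classical equilibrium among configurations with the symmetry of the horizon. They do not exclude transitions between metastable branches below $P_*$, and they do not locate the cave-of-wind critical points found numerically in Ref.~\cite{Source}. The landscape (\ref{G}) may be useful for both questions.

\appendix

\section{Full equations of motion and free energy}\label{appA}

With $Y=-rw\chi'$, the static equations are Eqs.~(\ref{con1}) and (\ref{con2}) together with
\begin{equation}
a'=\frac{\sigma E}{r^2},\qquad E'=\frac{2r^3\chi^2a}{\beta^2w},\qquad
Y'=2\sigma r^2(\chi+\gamma\chi^3)+\frac{r^3a^2\chi}{\beta^2w}.\label{eom}
\end{equation}
In particular $h_E=r^3\chi^2a^2/(\beta w)^2$. At a regular horizon $a=Y=w=0$ and $w'(r_h)=4\pi T_HLr_h>0$, where $T_H$ is the Hawking temperature. Since $(aE)'\ge0$, we have $aE\ge0$ and then $EE'\ge0$. Thus $a$ and $E$ are nondecreasing, with $0\le E\le e$ and $0\le a\le\alpha\equiv a(\infty)\le e/r_h$.

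Put $A=\sigma^2N$ and $g=A/r^2$, and define
\begin{equation}
J=\frac{r^4g'}{\sigma}=rhw+r\sigma S-3w .
\end{equation}
Differentiating with Eq.~(\ref{eom}) gives $J'=2(aE)'-2k\sigma$. For $k=0$ this is the conservation law of Ref.~\cite{GN}. We have $J(r_h)=r_hw'(r_h)$, and $J=3\M-2kr+o(1)$ at infinity. With $x(r)=r+\int_r^\infty(1-\sigma)\,ds$, it follows that
\begin{equation}
J=r_hw'(r_h)+2aE-2k\int_{r_h}^r\sigma\,ds=3\M-2(\alpha e-aE)-2kx .\label{J}
\end{equation}
At the horizon this is the Smarr relation,
\begin{equation}
3\M=r_hw'(r_h)+2\alpha e+2kx_h .\label{smarr}
\end{equation}
When $T_H=T$, it gives $G=-\tau r_h^2+\frac43(\alpha e+kx_h)=2\alpha e-\M+2kx_h$. The last expression is $G_k$ of Ref.~\cite{Source}.

Finally, $r^2A'/\sigma=J+2w$ implies
\begin{equation}
\left[\frac{r^2}{\sigma}\left(A-\frac{a^2}{2}\right)'\right]'=2\sigma r^2U+aE',
\qquad\text{so that}\qquad a^2\le2A\quad\text{for }\gamma\ge0 .\label{Aa}
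\end{equation}

\section{Existence of the equilibrium state}\label{appB}

Let $\gamma<3$, $\tau>0$ and $r_0>0$. We show that $G$ attains its minimum over $r_h\ge r_0$ at a regular static black hole with $\chi\equiv0$ or $\chi>0$, and that this black hole satisfies
\begin{equation}
w(r)\ge\tfrac32\tau(r^2-r_h^2),\qquad\qquad w'(r_h)=3\tau r_h\quad\text{if }r_h>r_0 .\label{wlow}
\end{equation}

\emph{Comparison.} Suppose that $\tilde S\le S$, that $\theta=\sigma/\tilde\sigma$ is positive and nonincreasing, and that $\tilde w=\int_{r_h}^r\tilde\sigma\tilde S\,ds\ge0$. Integration by parts gives $w(r)-w(s)\ge\theta(r)\tilde w(r)-\theta(s)\tilde w(s)$ for $s<r$. Since $\theta(s)\tilde w(s)\le\int_{r_h}^s\sigma|S|\to0$ as $s\to r_h$, we obtain
\begin{equation}
w/\sigma\ge\tilde w/\tilde\sigma .\label{comp}
\end{equation}
By Eq.~(\ref{move}), we may assume $w\ge0$ in any configuration. We may then replace $\chi$ by $|\chi|$ and truncate $E$ to $[0,e]$. The truncation lowers $h$ and raises $S$, so by Eq.~(\ref{comp}) it preserves $w\ge0$ and does not raise $G$.

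\emph{Compactness.} Take a minimizing sequence with these properties. By Eqs.~(\ref{b1}), (\ref{b3}) and (\ref{coer}), both $r_{h,n}$ and $\int r^3d\sigma_n$ are bounded. Along a subsequence, $r_{h,n}$ converges and $\sigma_n\to\tilde\sigma$ pointwise. Define $r_h=\inf\{r:\tilde\sigma(r)>0\}\ge\lim r_{h,n}$. Equation~(\ref{CS}) and $|E'|=2r^{3/2}\chi\sqrt{h_E}/\beta$ give uniform bounds at large $r$,
\begin{equation}
1-\sigma_n\le C/r^3,\qquad\chi_n^2\le C/r^3,\qquad e-E_n\le C/r .\label{tail}
\end{equation}
On compact subsets of $r>r_h$, the functions $\chi_n$ and $E_n$ are bounded in $H^1$. We may assume that they converge weakly and uniformly to $\chi$ and $E$. Any weak $L^2$ limit $j$ of $E_n'/\chi_n$ satisfies $E'=\chi j$, so $\int h\le\liminf\int h_n$ on every interval. The limit is therefore a configuration, and $\sigma/\tilde\sigma$ is nonincreasing.

By Eq.~(\ref{CS}), $\sigma_nS_n$ is uniformly bounded on bounded intervals and tends to zero where $\tilde\sigma=0$. Hence $w_n\to\tilde w=\int_{r_h}^r\tilde\sigma S\,ds\ge0$, and Eq.~(\ref{comp}) applies. Equations (\ref{split}) and (\ref{id}), with $\Delta=2$ and $c=0$, give $\M_n\ge\sigma_n(R)R^3+kR-w_n(R)-C/R^2$. Thus
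\begin{equation}
\liminf\M_n\ge\tilde\sigma(R)\left[R^3+kR-\frac{w(R)}{\sigma(R)}\right]-\frac{C'}{R^2}.
\end{equation}
The right side tends to $\M$ as $R\to\infty$, so the limit is a minimizer.

\emph{Field equations.} Minimality and Eq.~(\ref{move}) give the inequality in Eq.~(\ref{wlow}). If $\sigma$ vanished at $r_h$, Eq.~(\ref{CS}) would give $\sigma S\to0$ there, contradicting this inequality. So $h$ is integrable, $\chi$ and $E$ are continuous up to $r_h$, and $w$ has a simple zero. If $r_h>r_0$, we can also move the horizon inward with constant profiles, which gives the equality in Eq.~(\ref{wlow}).

A compactly supported change of the profiles, marked by a hat, changes the mass by exactly
\begin{equation}
\hat\M-\M=\int\hat\sigma\left[\frac w\sigma(\hat h-h)-(\hat S-S)\right]dr .
\end{equation}
Increasing $\chi$ cannot increase $h_E$. Upward variations therefore give $-(rw\chi')'\ge2\sigma r^2(\chi+\gamma\chi^3)$ in the weak sense. By the strong maximum principle, either $\chi\equiv0$, in which case the minimizer is RN, or $\chi>0$ for $r>r_h$. In the second case all variations are allowed. They give Eq.~(\ref{eom}), with $a$ defined as $\beta^2wE'/(2r^3\chi^2)$.

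\emph{Boundary conditions.} Near the horizon $Y'\ge-C\chi$, so $Y$ has a limit there, possibly $-\infty$. Integrability of $r\chi'^2=Y^2/(rw^2)$ forces this limit to be zero. Then $\chi'(r)\le C\max_{[r_h,r]}\chi$, and Gronwall's inequality shows that $\chi(r_h)>0$. Integrability of $h_E$ now forces $a(r_h)=0$.

The ratios of $Y$, $a$ and $w$ to $r-r_h$ are averages of their derivatives, so iterating the equations proves smoothness up to $r_h$. At infinity, the scalar equation is an Euler equation with solutions $r^{-1}$ and $r^{-2}$, up to relative corrections $O(r^{-2})$. Equation~(\ref{CS}) excludes the $r^{-1}$ mode.

\emph{Removing the cutoff.} If the radii of the constrained minimizers stay away from zero as $r_0\to0$, the constraint is eventually inactive and $\Geq$ is attained. For $k\le0$, Eqs.~(\ref{CS}) and (\ref{wlow}) give
\begin{equation}
3\tau r_h\le w'(r_h)\le r_h^2\,(\sigma U)(r_h)\le Cr_h^2(1+\ln^2r_h),
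\end{equation}
with $C$ independent of $r_0\le1$. This bounds $r_h$ from below. For $k=1$ we use $3\tau r_h^2\ge\Geq(0)-G$, which does so whenever $\Geq(\tau)<\Geq(0)$.

\section{Large scalarized black holes}\label{appC}

We prove Eq.~(\ref{large}). Suppose that $\M\le\MRN(r_h)$. Put $z=r_h/r$, and define
\begin{equation}
X=\int_{r_h}^\infty(1-z^3)\sigma'\,dr>0,\qquad
K=\frac{e}{r_h^4}\int_{r_h}^\infty(1-z^3)\sigma E'\,dr\le\delta^2 .
\end{equation}
Let $\Xi=0$ for $k\ge0$, and $\Xi=(x_h-r_h)/r_h^3$ for $k=-1$. We show that $X\le K+\Xi<X$.

\emph{The first inequality.} Let $g_0$ and $J_0=r^4g_0'=3\MRN-2e^2/r-2kr$ belong to the RN metric of radius $r_h$. Explicitly,
\begin{equation}
g_0=1-z^3+\frac{k}{r_h^2}z^2(1-z)-\frac{e^2}{2r_h^4}z^3(1-z)\ge\left(1-\frac\delta3-\frac{\delta^2}6\right)(1-z^3).
\end{equation}
Both $g$ and $g_0$ run from $0$ to $1$, so
\begin{equation}
\int\sigma'g_0\,dr=\int(1-\sigma)\frac{J_0}{r^4}\,dr=\int\sigma\,\frac{J-J_0}{r^4}\,dr .\label{sumrule}
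\end{equation}
Monotonicity gives $\alpha e-aE\ge(\alpha-a)e\ge e\sigma E/r$. By Eq.~(\ref{J}),
\begin{equation}
J-J_0\le\frac2r\left[e^2(1-\sigma)+e(e-E)\right]-2k(x-r),\qquad0\le x-r\le x_h-r_h .
\end{equation}
Insert this into Eq.~(\ref{sumrule}) and exchange the order of integration. Using that $\sigma$ increases and that $1-z^4\le\frac43(1-z^3)$, we get
\begin{equation}
\int\sigma'g_0\,dr\le\frac1{2r_h^4}\int(1-z^4)(e^2\sigma'+e\sigma E')\,dr+\frac23\Xi\le\frac23\left(\delta^2X+K+\Xi\right).
\end{equation}
Under the hypotheses of Eq.~(\ref{large}), it follows that
\begin{equation}
X\le K+\Xi\le0.01 .\label{XK}
\end{equation}

\emph{Decay of the scalar.} Let $r\ge r_1=3r_h$. The definition of $X$ gives $\sigma(r)\ge0.98$ and
\begin{equation}
\int_{r_h}^r\sigma s^2ds\ge\frac{r^3}{3}(1-z^3-X)\ge0.95\,\frac{r^3}{3}.
\end{equation}
We have $S\ge2.97r^2$ everywhere outside the horizon. Also $J\ge-2|k|r$ by Eq.~(\ref{J}), so $g\le1+|k|/r^2$. Since $w=r^3g/\sigma$, these bounds give
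\begin{equation}
0.94\,r^3\le w\le1.03\,r^3\qquad(r\ge r_1).
\end{equation}
For $\gamma\ge0$, $Y$ increases and $\chi$ decreases. Therefore $Y\ge2\chi\int_{r_h}^r\sigma s^2ds$ and $\chi\ge Y\int_r^\infty ds/(sw)$, which imply
\begin{equation}
\tfrac35\chi\le-r\chi'\le4\chi\qquad(r\ge r_1).\label{decay}
\end{equation}
These bounds do not depend on $\gamma$. Write $\chi_1=\chi(r_1)$. Then $X\ge\frac{26}{27}(0.98)\frac{3}{10}\chi_1^2$, and hence
\begin{equation}
\chi_1^2\le4X,\qquad\int_{r_1}^\infty\chi^2dr\le5r_1\chi_1^2\le60\,r_hX .\label{far}
\end{equation}
For $r<r_1$, the Cauchy--Schwarz inequality gives $\sigma(\chi-\chi_1)^2\le X\ln[2r_h/(r-r_h)]$. Consequently $\int_{r_h}^{r_1}\sigma\chi^2dr\le20\,r_hX$.

\emph{The second inequality.} For $r<r_1$ use $E'=2r^{3/2}\chi\sqrt{h_E}/\beta$ and the Cauchy--Schwarz inequality. For $r>r_1$ use $E'\le2.2\,e\chi^2/(\beta^2r_h)$, which follows from Eq.~(\ref{eom}). Since $e=\beta\rho$,
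\begin{equation}
K\le\frac{e}{r_h^4}\left[\frac{2r_1^{3/2}}{\beta}\sqrt{20r_h}\,X+\frac{132\,e}{\beta^2}X\right]\le(47\delta+132\delta^2)X .
\end{equation}
For $k\ge0$ and $\delta\le1/50$, this contradicts Eq.~(\ref{XK}).

For $k=-1$ we also need to bound $\Xi$. For $r\ge r_1$ we have $rh_E=r^4\chi^2a^2/(\beta w)^2\le\chi^2$. Equations (\ref{decay}) and (\ref{far}) then give
\begin{equation}
x_h-r_h=\int(r-r_h)\sigma'dr\le r_1X+17\int_{r_1}^\infty\chi^2dr\le1023\,r_hX .
\end{equation}
Hence $\Xi\le1023\,\delta X$, and $K+\Xi<X$ for $\delta\le1/2000$. This again contradicts Eq.~(\ref{XK}).

\section{Small scalarized black holes and the boson star}\label{appD}

Let $k=1$, $\gamma=0$ and $\tau\ge1$. Consider a constrained minimizer in the small class of Eq.~(\ref{classes}). All estimates below hold for small $\beta$, uniformly in $r_0$. The scalar is positive and decreases from its horizon value $\chi_h$, and $w\ge\frac32(r^2-r_h^2)$.

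Every term in Eq.~(\ref{smarr}) is positive, so $\alpha=O(\beta)$ and $x_h=O(\beta^2)$. From $x_h=\int r\,d\sigma$ we obtain
\begin{equation}
\sigma\ge\frac12,\qquad\chi^2\le\frac1r\int_r^\infty s^2\chi'^2ds\le\frac{2x_h}{r}\qquad(r\ge2x_h).\label{outer}
\end{equation}
Monotonicity gives $\sigma E\le\alpha r$. Wherever $\sigma\ge\alpha$, we therefore have $E\le r$ and $w'\ge\sigma/2$.

Equations (\ref{eom}) and (\ref{Aa}) imply $Y'\le4\sigma r^2\chi_h/\beta^2$. On the initial interval where $\sigma<\alpha$, if there is one, we integrate this using $r^3-r_h^3\le rw$. Beyond that interval we use $\sigma\le2w'$. The result is
\begin{equation}
|\chi'|=\frac{Y}{rw}\le\frac{2\alpha+8r}{\beta^2}\,\chi_h .
\end{equation}
Thus $\chi(\beta^{3/2})\ge[1-O(\beta^{1/2})]\chi_h$, and Eq.~(\ref{outer}) gives $\chi_h^2=O(\beta^{1/2})$.

We can now bound $\int h\,dr$ over $r_h\le r\le2x_h$. The term $r\chi'^2$ contributes $O(\beta^2\chi_h^2)$. For $r\ge2r_h$, we have $w\ge r^2$ and $a^2\le2w/r$, so $h_E\le2\chi_h^2/\beta^2$. For $r\le2r_h$, we have $w\ge3r_h(r-r_h)$ and $a\le\alpha(r-r_h)/r_h$, so $h_E=O(\chi_h^2/r_h)$. The whole integral is $O(\chi_h^2)$. Together with Eq.~(\ref{outer}), this gives
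\begin{equation}
\sigma\ge\tfrac13>\alpha,\qquad w'\ge\tfrac16\qquad(r\ge r_h),
\end{equation}
as used in Sec.~\ref{sec4}.

Finally, let $r_h=r_0\to0$ at fixed $\beta$. We have the uniform bounds
\begin{equation}
\sigma\ge\tfrac13,\qquad\chi\le1,\qquad a\le\alpha,\qquad E\le3\alpha r,\qquad Y\le Cr^3,\qquad\tfrac16(r-r_h)\le w\le r+2r^3 .
\end{equation}
By the field equations and the Arzel\`a--Ascoli theorem, a subsequence converges on $r>0$ to a static solution obeying the same bounds with $r_h=0$. Near the origin, Eq.~(\ref{eom}) gives $E=O(r^3)$ and $\chi'=O(r)$. Then $h=O(r)$ and $N=1+O(r^2)$, so the center is regular.

The tail bounds (\ref{tail}) hold uniformly by Eq.~(\ref{b3}). The limit is therefore source-free and has charge $e$, which requires $\chi\not\equiv0$. They also show that $\alpha$ and $x_h$ converge to the values of the limiting solution. That solution obeys Eq.~(\ref{smarr}) without the horizon term, so its mass is the limit of the masses, $2\M=G_0$.

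\end{document}
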